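\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\renewcommand{\d}{\partial}
\renewcommand{\div}{{\rm div\,}}
\let\eps=\varepsilon
\let\wt=\widetilde
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ddj}{\dot\Delta_j}
\newcommand{\with}{\quad\hbox{with}\quad}
\newcommand{\andf}{\quad\hbox{and}\quad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmq}{Remark}[section]

\title[A short proof of the high viscosity limit]{A short proof of the high viscosity limit for the multi-dimensional compressible Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Danchin's theorem on the high viscosity limit of small critical solutions to the barotropic Navier-Stokes equations, with the same range of regularity and the same rates. With the pressure as an unknown, the lower order bounds follow from one constant coefficient estimate and one product law. The rates then come from a single differential inequality, and the uniform convergence from a scalar equation along trajectories, in every dimension $d\geq2$. We also show by examples that a few points of the original statement have to be amended.
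\end{abstract}
\maketitle

This note is about the behavior, as the viscosity $\nu$ tends to infinity, of the system
$$\left\{\begin{aligned}
&\d_t\rho+\div(\rho u)=0,\\
&\rho(\d_tu+u\cdot\nabla u)+\nu\cA u+c^2\nabla(P(\rho))=0\end{aligned}\right.\leqno(CNS_{\nu,c})$$
for the density $\rho=1+a$ and the velocity $u$ of a fluid filling $\R^d$, $d\geq2$. The sound speed $c>0$ is fixed, and the smooth pressure law is normalized by $P(1)=0$ and $P'(1)=1$. The viscous operator is $\cA:=-\Delta\cQ-\mu\Delta\cP$, where $\mu>0$ and $\cP$, $\cQ$ project on divergence free fields and on gradients.
\smallbreak
Global solutions near a constant state were obtained by Matsumura and Nishida \cite{MN} in Sobolev spaces, and by Danchin \cite{D00} in critical Besov spaces. For weak solutions we refer to Hoff \cite{Hoff} and Lions \cite{PLL}. The limit $\nu\to\infty$ has been studied by Yu \cite{Yu} for finite energy solutions on the torus, and by Danchin in dimension one \cite{D1d} and in higher dimension \cite{D26}. The main theorem of \cite{D26} says that, on times of order $\nu$, the density of a small critical solution is close to the solution of a damped transport equation, with an algebraic rate.

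The proof in \cite{D26} starts from the solution of \cite{D00}. It controls lower order norms by two different energy methods with commutators, one on each side of a large frequency threshold. It then runs two stability estimates, with different thresholds. Uniform convergence is obtained from Besov estimates in Lagrangian coordinates and, if $d=2$, from an endpoint version of the whole argument and a logarithmic interpolation inequality.
\smallbreak
Our purpose is to reach the same conclusions from the same starting point by a shorter route. It rests on four observations.
\begin{itemize}
\item In terms of pressure and velocity, the effective velocity is a linear function of the unknowns, so that its smoothing is a property of the linearized system.
\item The lower order norms lie at least one derivative below the known regularity of the pressure. Convection is thus a source term at \emph{all} frequencies.
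\item The low frequencies of the two solutions to be compared are each as small as the claimed error. Only the high frequencies need a stability estimate.
\item The limit decays exponentially, so the flows need only converge on bounded time intervals. Dimension two then requires no separate estimate.
\end{itemize}

\section{Results}

We put $n:=d/2$ and write $z_j:=\ddj z$, $j\in\Z$, for the homogeneous dyadic blocks of \cite[Chap.~2]{BCD}. We abbreviate the Besov space $\dot B^\sigma_{2,1}$ to $B^\sigma$, and use the norms
$$\|z\|_\sigma:=\sum_{j}2^{j\sigma}\|z_j\|_{L^2},\qquad
\|z\|_{\dot B^\sigma_{2,\infty}}:=\sup_j2^{j\sigma}\|z_j\|_{L^2},\qquad
\|z\|_{\wt L^p(\dot B^\sigma_{2,r})}:=\bigl\|2^{j\sigma}\|z_j\|_{L^p(L^2)}\bigr\|_{\ell^r}.$$
Time norms are taken on $\R_+$, or on $(0,T)$ if there is a subscript $T$. The superscripts $\ell,\alpha$ and $h,\alpha$ restrict a sum to $j\leq1+\log_2\alpha$ and to $j\geq\log_2\alpha$. We omit $\alpha$ when it equals $1$, and set $z^\ell:=\sum_{j\leq0}z_j$ and $z^h:=z-z^\ell$.

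Let $\check\nu:=\nu/c$ and $\wt z(t,x):=z(\nu c^{-2}t,\check\nu x)$. The map
\begin{equation}\label{eq:rescaling}
(a,u)\longmapsto(\wt a,c^{-1}\wt u)
\end{equation}
turns $(CNS_{\nu,c})$ into $(CNS_{1,1})$, and
\begin{equation}\label{eq:scalenorm}
\|\wt z\|_{L^p(B^\sigma)}\simeq(c^2/\nu)^{1/p}\,\check\nu^{\sigma-n}\|z\|_{L^p(B^\sigma)}.
\end{equation}
Up to a bounded number of blocks, the threshold $1$ for $\wt z$ corresponds to $\check\nu^{-1}$ for $z$.

As in \cite{D26}, we take for granted the classical theorem of \cite{D00}. We use the form given in \cite[Thm.~1.1]{DX} with $p=2$ (see also \cite[Sec.~3]{D18} for uniqueness). \emph{If $I:=\|(a_0,u_0)\|_{n-1}+\|a_0\|_n$ is small enough in terms of $d,\mu,P$, then $(CNS_{1,1})$ has a unique global solution with}
\begin{equation}\label{eq:class}
a\in\cC_b(\R_+;B^{n-1}\cap B^n)\cap L^2(B^n),\qquad u\in\cC_b(\R_+;B^{n-1})\cap L^1(B^{n+1}),
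\end{equation}
\emph{and this solution satisfies}
\begin{multline}\label{eq:crit}
\|(a,u)\|_{\wt L^\infty(B^{n-1})}+\|a\|_{\wt L^\infty(B^n)}+\|u\|_{L^1(B^{n+1})}\\
+\|a\|^\ell_{L^1(B^{n+1})}+\|a\|^h_{L^1(B^n)}+\|(a,u)\|_{\wt L^2(B^n)}\leq CI.
\end{multline}
The last term on the left is controlled by the others, by interpolation. We use no other result on the Navier-Stokes equations.
\smallbreak
Let $Q(z):=P(1+z)$ and $\cK:=(-\Delta)^{-1}\nabla$, so that $\cA\cK=\nabla$ and $\div\cK=-{\rm Id}$. The viscous and pressure terms of $(CNS_{\nu,c})$ add up to $\nu\cA w$, where
$$w:=u+c^2\nu^{-1}\cK Q(a)$$
is the effective velocity. Neglecting inertia amounts to setting $w=0$. The mass equation then gives $(a,u)(t)=(b,\nu^{-1}v)(\nu^{-1}t)$, where
\begin{equation}\label{eq:limit}
\d_tb+v\cdot\nabla b+c^2(1+b)Q(b)=0\with v:=-c^2\cK Q(b).
\end{equation}
The following is \cite[Thm.~1.1]{D26}, with the corrections listed in Remark \ref{r:amend}.

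\begin{thm}\label{thm:main}
There is $\eta_0=\eta_0(d,\mu,P)>0$ with the following property. Let $(a_0^\nu,u_0^\nu)$ be a family of data, set $Y_\nu^\sigma:=c\|a_0^\nu\|_\sigma+\|u_0^\nu\|_\sigma$, and assume that
\begin{equation}\label{eq:small}
I_\nu:=\nu^{-1}Y^{n-1}_\nu+\|a_0^\nu\|_n\leq\eta_0.
\end{equation}
Then $(CNS_{\nu,c})$ has a unique global solution $(1+a^\nu,u^\nu)$ in the class \eqref{eq:class}, and
\begin{multline}\label{eq:uniform1}
\nu^{-1}\|(ca^\nu,u^\nu)\|_{L^\infty(B^{n-1})}+\|a^\nu\|_{L^\infty(B^n)}+\nu^{-1/2}\|(ca^\nu,u^\nu)\|_{L^2(B^n)}+\|\nabla u^\nu\|_{L^1(B^n)}\\
+c\|\nabla a^\nu\|^{\ell,\check\nu^{-1}}_{L^1(B^n)}+c^2\nu^{-1}\|a^\nu\|^{h,\check\nu^{-1}}_{L^1(B^n)}\leq C(d,\mu,P)\,I_\nu.
\end{multline}

Let the data also belong to $B^s$ for some $s\in(-n,n-1]$. Then $(a^\nu,u^\nu)\in\cC_b(\R_+;B^s)$ and, with $C=C(s,d,\mu,P)$ from now on,
\begin{multline}\label{eq:uniform0}
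\|(ca^\nu,u^\nu)\|_{L^\infty(B^s)}+\nu^{1/2}\|u^\nu\|_{L^2(B^{s+1})}+\nu\|(ca^\nu,u^\nu)\|^{\ell,\check\nu^{-1}}_{L^1(B^{s+2})}\\
+\nu\|w^\nu\|^{h,\check\nu^{-1}}_{L^1(B^{s+2})}+c^3\nu^{-1}\|a^\nu\|^{h,\check\nu^{-1}}_{L^1(B^s)}\leq CY^s_\nu.
\end{multline}

Suppose moreover that, as $\nu\to\infty$, $Y^s_\nu$ stays bounded and $a_0^\nu\to b_0$ in $B^s$.
\begin{enumerate}
\item Equation \eqref{eq:limit} has a unique solution $b\in\cC_b(\R_+;B^s\cap B^n)$ with datum $b_0$, and
\begin{equation}\label{eq:bdecay}
\|b(t)\|_\sigma\leq Ce^{-c^2t}\|b_0\|_\sigma\quad\hbox{for all }\ \sigma\in[s,n].
\end{equation}
In particular $b\in L^1(B^s\cap B^n)$. In addition,
\begin{equation}\label{eq:bone}
\|b(t)\|_\sigma+\frac{c^2}2\int_0^t\|b\|_\sigma\leq\|b_0\|_\sigma
\end{equation}
for $\max(s,\frac12-n)\leq\sigma\leq n$, and for all $\sigma\in[s,n]$ if $\eta_0$ is small in terms of $s$.
\item Let $s\geq n-2$. Set $\alpha:=n-1-s$ and $p:=2/(n-s)\in[1,2]$, let $p'$ be the conjugate exponent, and let
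$$E_\nu:=\|a_0^\nu-b_0\|_{n-1}+\check\nu^{-\alpha}\bigl(c^{-1}Y^s_\nu+\|b_0\|_s\bigr).$$
Then
\begin{align}
\|a^\nu-b(\nu^{-1}\cdot)\|_{L^\infty(B^{n-1})}&\leq CE_\nu,\label{eq:ratea}\\
\|u^\nu-\nu^{-1}v(\nu^{-1}\cdot)\|_{L^p(B^n)}&\leq C(c^2/\nu)^{1/p'}E_\nu.\label{eq:rateu}
\end{align}
Here $(c^2/\nu)^{1/p'}E_\nu=(c^2/\nu)^{1/p'}\|a_0^\nu-b_0\|_{n-1}+\nu^{-1/p}(Y^s_\nu+c\|b_0\|_s)$.
\item Let $n-2\leq s<n-1$ (for instance $d\geq3$ and $s=n-2$). Then
\begin{equation}\label{eq:unif}
\limsup_{\nu\to\infty}\|a^\nu-b(\nu^{-1}\cdot)\|_{L^\infty(\R_+\times\R^d)}
\leq\limsup_{\nu\to\infty}\bigl(\|a_0^\nu-b_0\|_{L^\infty}+C\nu^{-1}\|u_0^\nu\|_{n-1}\bigr).
\end{equation}
The convergence is thus uniform on $\R_+\times\R^d$ as soon as
\begin{equation}\label{eq:extra}
\|a_0^\nu-b_0\|_{L^\infty}\to0\andf\nu^{-1}\|u_0^\nu\|_{n-1}\to0.
\end{equation}
\item Let $d=2$ and let the data be bounded in $\dot B^{-1}_{2,\infty}$. Then $(a^\nu,u^\nu)$ and $b$ are bounded in $L^\infty(\dot B^{-1}_{2,\infty})$, and the conclusions of {\rm(3)} hold for any $s\in(-1,0]$.
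\end{enumerate}
\end{thm}

\begin{rmq}\label{r:amend}
We depart from the wording of \cite[Thm.~1.1]{D26} at the following points, where it cannot be taken literally.

{\rm(a)} Conditions \eqref{eq:extra} are not in that statement, but its proof uses them: Step~5 there assumes that $a_0^\nu\to b_0$ in $B^n$, and needs the error term $\nu^{-1}Y_\nu^{n-1}$ to vanish. Uniform convergence may fail if either condition is dropped (see Section \ref{s:examples}).

{\rm(b)} In \cite{D26}, Inequality \eqref{eq:bone} has $\|b\|_{L^\infty_t(B^\sigma)}$ in place of $\|b(t)\|_\sigma$, which would force $b_0=0$. Moreover, the constant $1$ cannot be kept for $\sigma$ close to $-n$ unless $\eta_0$ depends on $s$ (see Section \ref{s:examples}).

{\rm(c)} The powers of $c$ in the third term of \eqref{eq:uniform1} and in \eqref{eq:rateu} are those dictated by \eqref{eq:scalenorm}. This makes no difference for fixed $c$. In {\rm(4)}, we have read $u_0^\nu$ for the misprint $b_0^\nu$.
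\end{rmq}

\begin{rmq}
We owe to \cite{D26} the ideas of drawing the rates from a lower order norm, of measuring stability in $B^{n-1}$, and of comparing the densities along their own flows. The effective velocity was used in critical spaces by Haspot \cite{Haspot}, after the effective flux of \cite{Hoff,PLL}. The equation for the pressure is classical; see \cite{CWL} for its use in Besov spaces. The functional $H$ of Lemma \ref{l:linear} is of the type found in \cite{MN,SK}. For the low frequencies alone, treating all nonlinear terms as sources in a lower order space is customary in the study of time decay \cite{DX,XX}.
\end{rmq}

\subsection*{Notation}
We write $A\lesssim B$ for $A\leq CB$ with $C=C(d,\mu,P)$, and $A\lesssim_sB$ if $C$ may also depend on $s$. The letters $k,k_1,k_2$ stand for smooth functions on $(-1,\infty)$, determined by $P$ and equal to zero at the origin.

\section{The proof of the main result}

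After recalling the standard tools, we prove \eqref{eq:uniform0}, solve \eqref{eq:limit}, derive the rates, and end with the uniform convergence. Thanks to \eqref{eq:rescaling}, all estimates on $(a^\nu,u^\nu)$ are proved for $\nu=c=1$. The solution is then denoted by $(a,u)$.

\subsection{Uniform bounds in critical norm, and standard tools}

Existence, uniqueness and \eqref{eq:uniform1} are the rescaled form of the classical theorem quoted above. We shall use three further standard facts, for which we refer to \cite[Chap.~2 and 3]{BCD} and \cite[Sec.~2]{D18}. The first two also hold without time norms. For $r=1$, the constants $C_\sigma$ below are bounded on compact subsets of $(-n,n]$.

\subsubsection*{Products}
If $r=1$ and $-n<\sigma\leq n$, or if $r=\infty$ and $-n\leq\sigma<n$, then
\begin{equation}\label{eq:prod}
\|fg\|_{\wt L^{p_0}(\dot B^\sigma_{2,r})}\leq C_\sigma\|f\|_{\wt L^{p_1}(B^n)}\|g\|_{\wt L^{p_2}(\dot B^\sigma_{2,r})},\qquad\frac1{p_0}=\frac1{p_1}+\frac1{p_2}\cdotp
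\end{equation}

\subsubsection*{Composition}
The space $B^n$ embeds in the space $\cC_0$ of continuous functions vanishing at infinity, and $\|k(z)\|_{\wt L^{p_0}(B^n)}\lesssim\|z\|_{\wt L^{p_0}(B^n)}$ if $|z|\leq1/2$. Hence \eqref{eq:crit} gives
\begin{equation}\label{eq:coeff}
\|k(a)\|_{\wt L^\infty(B^n)}+\|(k(a),u)\|_{\wt L^2(B^n)}\lesssim\eta_0.
\end{equation}
By Taylor's formula and \eqref{eq:prod}, we also have, for $z,z'$ small in $B^n$ and $-n<\sigma\leq n$,
\begin{equation}\label{eq:lip}
\|k(z)-k(z')\|_\sigma\leq C_\sigma\|z-z'\|_\sigma\andf\|Q(z)-Q(z')\|_{n-1}\simeq\|z-z'\|_{n-1}.
\end{equation}

\subsubsection*{Transport}
Let $v\in L^\infty(B^n\cap B^{n+1})$ and $\gamma\in L^\infty(B^n)$. The linear problem
$$\d_tz+v\cdot\nabla z+(1+\gamma)z=f,\qquad z|_{t=0}=z_0$$
is uniquely solvable, and $z\in\cC(\R_+;B^\sigma)$ for each $\sigma\in(-n,n]$ such that $z_0\in B^\sigma$ and $f\in L^1_{loc}(B^\sigma)$. Furthermore,
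\begin{equation}\label{eq:transport}
\frac d{dt}\|z\|^*_\sigma+\|z\|^*_\sigma\leq\|f\|^*_\sigma+C_\sigma\|(\nabla v,\gamma)\|_n\|z\|_\sigma,
\end{equation}
where $\|\cdot\|_\sigma^*$ is either $\|\cdot\|_\sigma$ or $\|\cdot\|_\sigma^h$. This is the sum, over the relevant $j$, of the $L^2$ energy estimates for $z_j$. One uses \eqref{eq:prod} for $\gamma z$, and the commutator bound
$\sum_j2^{j\sigma}\|[v\cdot\nabla,\ddj]z\|_{L^2}\leq C_\sigma\|\nabla v\|_n\|z\|_\sigma$
of \cite[Lemma 2.100 and Remark 2.102]{BCD}.

\subsection{Control of lower order norms}

Let $q:=Q(a)$. Multiplying the mass equation by $Q'(a)$ and dividing the momentum equation by $1+a$, we find that $U:=(q,u)$ solves
\begin{equation}\label{eq:linear}
\d_tq+\div u=f,\qquad\d_tu+W=g,\qquad\hbox{where }\ W:=\cA u+\nabla q=\cA w,
\end{equation}
with
\begin{equation}\label{eq:fg}
f=-\div(qu)+k_1(a)\,\div u\andf g=-u\cdot\nabla u+\frac a{1+a}\,W.
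\end{equation}
Here $k_1(z):=1+Q(z)-(1+z)Q'(z)$.

\subsubsection*{The linear estimate}
Set $m_j:=\min(1,2^j)$. For any pair $U=(q,u)$, with $W$ defined as in \eqref{eq:linear}, let
$$N_j(U):=\|U_j\|_{L^\infty(L^2)}+2^j\|u_j\|_{L^2(L^2)}+m_j^2\|U_j\|_{L^1(L^2)}+m_j\|W_j\|_{L^1(L^2)}.$$

\begin{lem}\label{l:linear}
For arbitrary $f$ and $g$, the solution of \eqref{eq:linear} satisfies
$$N_j(U)\lesssim\|U_j(0)\|_{L^2}+\|(f_j,g_j)\|_{L^1(L^2)}\quad\hbox{for all }\ j\in\Z.$$
\end{lem}
\begin{proof}
By Duhamel's formula and Minkowski's inequality, we may assume that $f=g=0$. The energy identity bounds the first two terms of $N_j$.

The field $\cP u$ solves a heat equation. With $\omega:=|\xi|$ and $\zeta:=i\xi\cdot\widehat u/\omega$, the rest of the system reads $\d_t\widehat q=-\omega\zeta$ and $\d_t\zeta=\omega\widehat q-\omega^2\zeta$. Let $\theta:=\omega/(1+\omega^2)\leq1/2$. Then $H:=|\widehat q|^2+|\zeta|^2-\theta\,{\rm Re}(\widehat q\,\bar\zeta)$ is equivalent to $|\widehat q|^2+|\zeta|^2$, and Young's inequality gives
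$$\d_tH=-2\omega^2|\zeta|^2+\theta\omega\bigl(|\zeta|^2-|\widehat q|^2+\omega\,{\rm Re}(\widehat q\,\bar\zeta)\bigr)\leq-\frac{\theta\omega}2\bigl(|\widehat q|^2+|\zeta|^2\bigr).$$
Hence $\|U_j(t)\|_{L^2}\lesssim e^{-\kappa m_j^2t}\|U_j(0)\|_{L^2}$ for some $\kappa=\kappa(\mu)>0$. This bounds the third term, and also the fourth if $j\leq0$.

Finally, $w=u+\cK q$ solves $\d_tw+\cA w=\cQ u$. So, for $j>0$,
\[\|W_j\|_{L^1(L^2)}\simeq2^{2j}\|w_j\|_{L^1(L^2)}\lesssim\|w_j(0)\|_{L^2}+\|u_j\|_{L^1(L^2)}\lesssim\|U_j(0)\|_{L^2}.\qedhere\]
\end{proof}

Put $\|U\|_{X^\sigma_r}:=\|2^{j\sigma}N_j(U)\|_{\ell^r}$. As $m_j\|U_j\|_{L^2(L^2)}\lesssim N_j(U)$ by interpolation, we have
\begin{equation}\label{eq:X}
\|(q^\ell,u)\|_{\wt L^2(\dot B^{\sigma+1}_{2,r})}+\|W^\ell\|_{\wt L^2(\dot B^\sigma_{2,r})}+\|(q^h,W^h)\|_{\wt L^1(\dot B^\sigma_{2,r})}\lesssim\|U\|_{X^\sigma_r}.
\end{equation}
Let $X$ be the Banach space of pairs in $\cC_b(\R_+;B^{n-1})$ with finite $X^{n-1}_1$ norm. Our solution $U$ belongs to $X$. Indeed $(a,u)\in X$ by \eqref{eq:crit}, and $(q-a,0)\in X$ because $q-a=ak(a)$ lies in $\wt L^\infty(B^{n-1})\cap L^1(B^n)$, by \eqref{eq:prod} and \eqref{eq:coeff}.

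\subsubsection*{The nonlinear terms}
We freeze the coefficients in \eqref{eq:fg}. For $U'=(q',u')\in X$ and $W':=\cA u'+\nabla q'$, let $LU'$ be the solution of \eqref{eq:linear} with zero data and sources
$$f'=-\div(qu')+k_1(a)\,\div u'\andf g'=-u\cdot\nabla u'+\frac a{1+a}\,W'.$$
Let $(\sigma,r)$ be $(n-1,1)$ or $(-n,\infty)$. In both cases \eqref{eq:prod} holds at the levels $\sigma$ and $\sigma+1$. We use it with $(p_1,p_2)=(\infty,1)$ for the high frequencies of $W'$, and with $(p_1,p_2)=(2,2)$ for all other terms. By Lemma \ref{l:linear}, \eqref{eq:coeff} and \eqref{eq:X},
\begin{equation}\label{eq:L}
\|LU'\|_{X^\sigma_r}\lesssim\|(f',g')\|_{\wt L^1(\dot B^\sigma_{2,r})}\lesssim\eta_0\|U'\|_{X^\sigma_r}.
\end{equation}
Take $\eta_0$ so small that $L$ has norm at most $1/2$ in both cases. Let $S$ map data to the solution of \eqref{eq:linear} with $f=g=0$. Then $G:=\sum_{m\geq0}L^mS$ is a bounded linear map from $B^{n-1}$ to $X$, and
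\begin{equation}\label{eq:G}
\|GV\|_{X^{n-1}_1}\lesssim\|V\|_{n-1},\qquad\|GV\|_{X^{-n}_\infty}\lesssim\|V\|_{\dot B^{-n}_{2,\infty}}.
\end{equation}
Since $U\in X$ and $U=SU_0+LU$ with $U_0:=(Q(a_0),u_0)$, we have $U=GU_0=\sum_iG\dot\Delta_iU_0$. Applying \eqref{eq:G} to each term gives
$$2^{js}N_j(U)\lesssim\sum_{i\in\Z}\min\bigl(2^{-(j-i)(n-1-s)},2^{(j-i)(n+s)}\bigr)\,2^{is}\|\dot\Delta_iU_0\|_{L^2}.$$
The kernel is summable if $-n<s<n-1$, and the case $s=n-1$ is in \eqref{eq:G}. Therefore
\begin{equation}\label{eq:Us}
\|U\|_{X^s_1}\lesssim_s\|U_0\|_s\lesssim_s\|(a_0,u_0)\|_s\quad\hbox{for all }\ s\in(-n,n-1].
\end{equation}
The series $\sum U_j$ converges normally, so $U\in\cC_b(\R_+;B^s)$. Note that the finiteness of $\|U\|_{X_1^s}$ was not assumed, and that $\eta_0$ does not depend on $s$.

\subsubsection*{Back to the density}
As $a$ is small, we may write $a=q+k(a)q$. By \eqref{eq:prod}, \eqref{eq:coeff} and \eqref{eq:X}, we have $a\in\cC_b(\R_+;B^s)$ and
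$$\|a\|_{L^\infty(B^s)}+\|k(a)q^\ell\|_{L^1(B^{s+1})}+\|k(a)q^h\|_{L^1(B^s)}\lesssim_s\|U\|_{X^s_1}.$$
Since $m_j^2\leq\min(1,2^j)$, we conclude that
$$\|a\|_{L^\infty(B^s)}+\sum_j2^{js}\bigl(m_j^2\|a_j\|_{L^1(L^2)}+N_j(U)\bigr)\lesssim_s\|(a_0,u_0)\|_s.$$
This contains \eqref{eq:uniform0} for $\nu=c=1$, with any fixed frequency threshold. The general case follows by rescaling. In the same way, the second bound in \eqref{eq:G} and \eqref{eq:prod} yield
\begin{equation}\label{eq:endpoint}
\|(ca^\nu,u^\nu)\|_{L^\infty(\dot B^{-n}_{2,\infty})}\lesssim\|(ca_0^\nu,u_0^\nu)\|_{\dot B^{-n}_{2,\infty}}.
\end{equation}

\subsection{Study of the limit equation}

By Fatou's lemma, $\|b_0\|_n\leq\eta_0$. A change of the time variable alone reduces \eqref{eq:limit} to the case $c=1$. Write $F(z):=(1+z)Q(z)=(1+k_2(z))z$, and let
$$\cE:=\bigl\{\beta\in\cC_b(\R_+;B^{n-1}):\ \|\beta(t)\|_n\leq2\eta_0\ \hbox{ for all }t\bigr\}.$$
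This set is closed in $\cC_b(\R_+;B^{n-1})$, again by Fatou's lemma. For $\beta\in\cE$, put $v_\beta:=-\cK Q(\beta)$ and let $z=\Phi(\beta)\in\cC(\R_+;B^s\cap B^n)$ solve
$$\d_tz+v_\beta\cdot\nabla z+(1+k_2(\beta))z=0,\qquad z|_{t=0}=b_0.$$
By \eqref{eq:transport},
\begin{equation}\label{eq:z}
\frac d{dt}\|z\|_\sigma+\|z\|_\sigma\leq C_\sigma\|\beta\|_n\|z\|_\sigma,\qquad\sigma\in[s,n].
\end{equation}
We require that $4C_\sigma\eta_0\leq1$ for $\sigma\in[\frac12-n,n]$. Then $\Phi$ maps $\cE$ to itself. If $z'=\Phi(\beta')$, then $z-z'$ solves the equation of $z$ with zero datum and source
$$(v_{\beta'}-v_\beta)\cdot\nabla z'+(k_2(\beta')-k_2(\beta))z'.$$
The $B^{n-1}$ norm of this source is at most $C\eta_0\|\beta-\beta'\|_{n-1}$. By \eqref{eq:transport}, $\Phi$ is thus a contraction for small $\eta_0$, and its fixed point $b$ solves \eqref{eq:limit}. Any solution in $\cC_b(\R_+;B^s\cap B^n)$ obeys \eqref{eq:z} with $\beta=z$ as long as its $B^n$ norm is below $2\eta_0$. By continuity it belongs to $\cE$, so it equals $b$.

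Integrating \eqref{eq:z} gives \eqref{eq:bone} whenever $4C_\sigma\eta_0\leq1$. Taking $\sigma=n$ also gives $\|b(t)\|_n\leq\eta_0e^{-t/2}$. Gronwall's lemma in \eqref{eq:z} then yields $\|b(t)\|_\sigma\leq e^{2C_\sigma\eta_0}e^{-t}\|b_0\|_\sigma$ for every $\sigma\in[s,n]$. This proves item (1).

\subsection{Passing to the limit}

The map \eqref{eq:rescaling} turns $(b,\nu^{-1}v)(\nu^{-1}\cdot)$ into a solution of \eqref{eq:limit} with $c=1$, still denoted by $(b,v)$, which satisfies \eqref{eq:bdecay}. Set
$$\pi:=Q(b)=\div v,\qquad\delta:=q-\pi\andf y:=u-v=w-\cK\delta.$$
For a given $T>0$, we want to bound
$$D:=\|\delta\|_{L^\infty_T(B^{n-1})}+\|y\|_{L^p_T(B^n)}\quad\hbox{by}\quad D_0:=\|a_0-b_0\|_{n-1}+\|(a_0,u_0,b_0)\|_s.$$
Note that $D$ is finite, as $p\leq2$. Since $n=s+2/p$, interpolating between the $L^\infty(B^s)$ and $L^1(B^{s+2})$ bounds contained in \eqref{eq:Us} gives
\begin{equation}\label{eq:uw}
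\|q\|_{L^\infty(B^s)}+\|u\|^\ell_{L^p(B^n)}+\|w\|^h_{L^p(B^n)}\lesssim_sD_0.
\end{equation}

\subsubsection*{Low frequencies}
As $s\leq n-1$, the triangle inequality gives
$$\|\delta\|^\ell_{n-1}\lesssim\|q\|_s+\|\pi\|_s\andf\|y\|_n^\ell\lesssim\|u\|_n^\ell+\|\pi\|_s,$$
and $\|\pi(t)\|_s\lesssim_se^{-t}\|b_0\|_s$. By \eqref{eq:uw}, the low frequency part of $D$ is at most $C_sD_0$.

\subsubsection*{High frequencies}
The pair $(1+b,v)$ satisfies the mass equation. Hence $\pi$ obeys the first equation of \eqref{eq:linear}--\eqref{eq:fg}, with $(b,\pi,v)$ in place of $(a,q,u)$. Subtracting, and using $\div y=\div w+\delta$, we get
$$\d_t\delta+v\cdot\nabla\delta+(1+\pi)\delta=-\div w-\div(qy)+k_1(a)\,\div y+(k_1(a)-k_1(b))\pi.$$
Since $\|(\nabla v,\pi)(t)\|_n\lesssim\eta_0e^{-t}$, Inequalities \eqref{eq:prod} to \eqref{eq:transport} give
$$\frac d{dt}\|\delta\|^h_{n-1}+\|\delta\|^h_{n-1}\leq C\|w\|_n^h+C\eta_0\bigl(\|y\|_n+e^{-t}\|\delta\|_{n-1}\bigr),$$
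with $C$ independent of $s$. Convolution with $e^{-t}$ on $\R_+$ maps $L^p$ to $L^p\cap L^\infty$. So, by \eqref{eq:uw},
$$\|\delta\|^h_{L^\infty_T(B^{n-1})}+\|\delta\|^h_{L^p_T(B^{n-1})}\leq C_sD_0+C\eta_0D.$$
The same bound holds for $\|y\|^h_{L^p_T(B^n)}$, because $\|y\|_n^h\lesssim\|w\|_n^h+\|\delta\|^h_{n-1}$.
\smallbreak
Altogether, $D\leq C_sD_0+C\eta_0D$. For small $\eta_0$, letting $T\to\infty$ and using \eqref{eq:lip}, we obtain
\begin{equation}\label{eq:stab}
\|a-b\|_{L^\infty(B^{n-1})}+\|u-v\|_{L^p(B^n)}\lesssim_sD_0.
\end{equation}
By \eqref{eq:scalenorm}, we have $D_0\simeq\check\nu^{-1}E_\nu$, and \eqref{eq:stab} becomes \eqref{eq:ratea} and \eqref{eq:rateu}. This proves item~(2).

\subsection{The uniform convergence}

We keep $\nu=c=1$ for the moment. Both $u$ and $v$ are in $L^2(L^\infty)$ with gradient in $L^1(L^\infty)$. Their flows $X_u$ and $X_v$ are thus homeomorphisms of $\R^d$, and Gronwall's lemma and \eqref{eq:stab} give
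\begin{equation}\label{eq:flows}
\|(X_u-X_v)(t)\|_{L^\infty}\lesssim\int_0^t\|u-v\|_{L^\infty}\lesssim_st^{1/p'}D_0.
\end{equation}
The functions $A:=a\circ X_u$ and $B:=b\circ X_v$ satisfy
$$\d_tA+F(A)=-(1+A)\,(\div w)\circ X_u\andf\d_tB+F(B)=0.$$
They take their values in a small interval around $0$, on which $F'\geq1/2$. Hence, pointwise,
$$|A-B|(t)\leq\|a_0-b_0\|_{L^\infty}+2\int_0^te^{-(t-\tau)/2}\|\div w(\tau)\|_{L^\infty}\,d\tau.$$
Now $\|\div w\|_{L^\infty}\lesssim\|W^\ell\|_{n-1}+\|W^h\|_{n-1}$. By \eqref{eq:X} and \eqref{eq:Us} at the level $n-1$, the integral is at most $C\|(a_0,u_0)\|_{n-1}$.

Write $(a-b)\circ X_u=(A-B)+(b\circ X_v-b\circ X_u)$ and return to the original variables, in which $b$ does not depend on $\nu$. Distances are multiplied by $\check\nu$, so \eqref{eq:flows} yields
\begin{multline*}
\|a^\nu-b(\nu^{-1}\cdot)\|_{L^\infty(\R_+\times\R^d)}\leq\|a_0^\nu-b_0\|_{L^\infty}+C\nu^{-1}Y^{n-1}_\nu\\
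+\sup\bigl\{|b(t,x)-b(t,x')|:\ t\geq0,\ |x-x'|\leq C_s(c^2t)^{1/p'}E_\nu\bigr\}.
\end{multline*}
By interpolation, $a_0^\nu\to b_0$ in $B^{n-1}$. Hence $\nu^{-1}\|a_0^\nu\|_{n-1}\to0$, and $E_\nu\to0$ since $s<n-1$. The supremum then tends to zero. Indeed, the times $t\geq T$ contribute at most $Ce^{-c^2T}$ by \eqref{eq:bdecay}, and $b\in\cC([0,T];\cC_0)$ is uniformly continuous on $[0,T]\times\R^d$. This proves item (3).
\smallbreak
Consider finally item (4). If $s=0$, the inequality $\|z\|_{-1/2}^2\lesssim\|z\|_{\dot B^{-1}_{2,\infty}}\|z\|_0$ shows that the hypotheses also hold with $s=-1/2$. So we may assume that $s\in(-1,0)$, and item (3) applies. The bound for $(a^\nu,u^\nu)$ in $L^\infty(\dot B^{-1}_{2,\infty})$ is \eqref{eq:endpoint}, and it passes to $b$, block by block, by \eqref{eq:ratea}. The proof of Theorem \ref{thm:main} is complete.\qed

\section{The need for the amendments}\label{s:examples}

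This section only serves to justify Remark \ref{r:amend}. We take $c=1$, $\nu\geq1$, a small fixed $\eps>0$, and a real function $\phi\neq0$ with $\widehat\phi\in\cC_c^\infty(\R^d\setminus\{0\})$. In the first two examples $b=0$, and all the hypotheses printed in \cite[Thm.~1.1]{D26} are met, with $s=n-2$ if $d\geq3$ and $s=-1/2$ if $d=2$.

\subsection{The condition on the density}
For $a_0^\nu=\eps\phi(\nu\,\cdot)$ and $u_0^\nu=0$, uniform convergence fails at $t=0$.

\subsection{The condition on the velocity}
Take $a_0^\nu=0$ and $u_0^\nu=\eps\nu^3(\nabla\phi)(\nu^2\cdot)$. After \eqref{eq:rescaling}, we have $u_0=\eps\lambda(\nabla\phi)(\lambda\,\cdot)$ with $\lambda=\nu^3$, so that $I\simeq\eps$ in \eqref{eq:crit}. Let $\psi\in\cC_c^\infty(\R^d\setminus\{0\})$ equal $1$ on the support of $\widehat\phi$, and set $[z]:=\lambda^{-1}\|\psi(-i\lambda^{-1}\nabla)z\|_{L^\infty}$. Bernstein's inequalities give $[z]\lesssim\lambda^{n-1-\sigma}\|z\|_\sigma$ for $|\sigma-n|\leq2$, and $[\nabla a]\lesssim\|a\|_{L^\infty}$. The equations imply that
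$$\d_t(\cQ u+\nabla a)=\cQ g-\nabla q-\nabla\div(au).$$
Let $T:=\eps^{-1}\lambda^{-2}$. By \eqref{eq:crit} and \eqref{eq:L}, the integrals over $(0,T)$ of the seminorms $[\,\cdot\,]$ of the three terms on the right are at most $C\eps^2$, $C\eps T$ and $C\eps^2\lambda T^{1/2}$. Moreover, $\|u(t)\|_{n+1}\lesssim\eps/T$ for some $t\leq T$, and then $[\cQ u(t)]\lesssim\eps^2$. Hence
$$\eps\|\nabla\phi\|_{L^\infty}=[\cQ u_0]\lesssim\|a(t)\|_{L^\infty}+\eps^{3/2}+\lambda^{-2}.$$
For small $\eps$, the norm $\|a^\nu\|_{L^\infty(\R_+\times\R^d)}$ therefore stays away from zero as $\nu\to\infty$.

\subsection{The constant in the estimate for the limit equation}
Take $d=3$, $Q(z)=z+z^2$ and $b_0=\eps\phi$. By item (1) with $s=-1$, both $b$ and $v$ are in $\cC_b(\R_+;L^2)$. Since $\d_tb+b=-b^2-\div(bv)$, the function $\widehat b(1,\cdot)$ is continuous, and
$$\widehat b(1,0)=-\int_0^1e^{\tau-1}\|b(\tau)\|_{L^2}^2\,d\tau<0.$$
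Thus $\|b(1)\|_\sigma\to\infty$ as $\sigma\to-n$, whereas $\|b_0\|_\sigma$ remains bounded. So \eqref{eq:bone} fails for $\sigma$ close to $-n$, however small $\eps$ is.

\end{document}
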